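\documentclass[11pt]{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[a4paper, total={6.5in, 8in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{A sum-product theorem that survives: sums and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{abstract}
We prove that every finite set $A$ of algebraic numbers, of arbitrary degree and of logarithmic height at most $h$, satisfies
$$\max\{|A+A|,\ (1+h)|A^2+A^2|\} \geq |A|^{2-o(1)},$$
where $A^2$ is the set of squares of elements of $A$. The problem of sums and sums of squares therefore has the optimal exponent $2$ whenever $h=|A|^{o(1)}$, although the sum-product conjecture fails already for bounded $h$. For all such sets, this rules out a power saving suspected by Roche-Newton, Schildkraut and Warren.
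\end{abstract}

\maketitle

\section*{Introduction}

Number fields of large degree have now disposed of several conjectures about growth in $\R$. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} used them to find sets for which $A+A$ and $AA$ both have size at most $|A|^{2-c}$, and Pohoata \cite{Po} obtained a similar saving in the Elekes--R\'onyai problem. Roche-Newton, Schildkraut and Warren \cite{RSW} then showed that a single set can make $A+A$, $AA$, $AA+A$ and $(A+1)(A+1)$ this small simultaneously. One would like to know which sum-product statements still hold with exponent $2$ when the degree is unrestricted.

The test case proposed at the end of \cite{RSW} is
\[
\max\{|A+A|,\ |A^2+A^2|\}, \qquad A^2:=\{a^2: a\in A\}.
\]
Each of the two terms can be linear in $|A|$, as the sets $\{1,\dots,N\}$ and $\{\sqrt1,\dots,\sqrt N\}$ show. For $A\subset\R$, Elekes, Nathanson and Ruzsa \cite{ENR} proved that the maximum is $\gg|A|^{5/4}$, and Stevens and Warren \cite{StWa} raised the exponent to $49/38-o(1)$. The authors of \cite{RSW} suspected that the maximum can be as small as $|A|^{2-c}$. Our main result points the other way.

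Write $h(A)$ for the largest absolute logarithmic Weil height of an element of $A\subset\Qbar$. An algebraic integer whose conjugates all have modulus at most $X\geq1$ has height at most $\log X$. In particular, the sets in \cite{BSSZ} and \cite{RSW} have $h(A)=O(1)$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, every sufficiently large finite set $A\subset\Qbar$ satisfies
$$\max\{|A+A|,\ (1+h(A))\,|A^2+A^2|\}\geq |A|^{2-\epsilon}.$$
\end{theorem}

The threshold for $|A|$ depends only on $\epsilon$, and nothing is assumed about the field generated by $A$. Thus $\max\{|A+A|,|A^2+A^2|\}\geq|A|^{2-o(1)}$ for every set of algebraic integers whose conjugates are bounded by $\exp(|A|^{o(1)})$.

We have not been able to remove the factor $1+h(A)$, so the question for completely arbitrary real sets remains open. Theorem \ref{thm:main} does place a severe restriction on any counterexample. By the Nullstellensatz, every finite $A\subset\R$ admits a ring homomorphism $\phi\colon\Q[A]\to\Qbar$ which is injective on $A$. Such a map enlarges neither sumset, which gives the following.

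\begin{corollary}
Let $0<c'<c$, and let $A\subset\R$ be a sufficiently large finite set for which $|A+A|$ and $|A^2+A^2|$ are at most $|A|^{2-c}$. Then $h(\phi(A))\geq|A|^{c'}$ for every ring homomorphism $\phi\colon\Q[A]\to\Qbar$ which is injective on $A$.
\end{corollary}

We deduce Theorem \ref{thm:main} from a bound for the additive energy
\[
E(B):=|\{(b_1,b_2,b_3,b_4)\in B\times B\times B\times B: b_1+b_2=b_3+b_4\}|.
\]

\begin{theorem}\label{thm:energy}
Let $A\subset\Qbar$ be finite. The following hold with absolute implied constants.
\begin{enumerate}
\item[(a)] If $A$ lies in a number field of degree $d$, then $E(A^2)\ll d\,(1+h(A))\,|A|^2$.
\item[(b)] If $W\subset\Qbar$ is a $\Q$-vector space of dimension $r$, and each element of $A$ is a quotient of two elements of $W$, then $E(A^2)\ll r^8(1+h(A))\,|A|^2$.
\end{enumerate}
\end{theorem}

The sets in \cite{BSSZ} and \cite{RSW} have $d\ll\log|A|$, so by part (a) and Cauchy--Schwarz they satisfy $|A^2+A^2|\gg|A|^2/\log|A|$. Part (b) is the one needed for Theorem \ref{thm:main}. There the space $W$ may generate a field of any degree.

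\subsection*{Comparing \texorpdfstring{$\Qbar$}{algebraic numbers} with \texorpdfstring{$\Z$}{Z}}
Over the integers, Ruzsa conjectured that $|A^2+A^2|\geq|A|^{2-o(1)}$ with no hypothesis on $A+A$; see the survey of Cilleruelo and Granville \cite{CG}. For $A\subset\{1,\dots,X\}$, the bound $E(A^2)\ll|A|^2\log X$ was proved very recently in \cite{Sharp} and \cite{Fourth}, as part of a sharp solution of Bourgain's conjecture on the $\Lambda(4)$ constant of the squares (see also \cite{Lambda}). This is the closest earlier work, and it is the integer case of Theorem \ref{thm:energy}(a). The device of counting solutions with a logarithmic weight, and then exchanging two of the variables, appears in \cite{Sharp}. Lemma \ref{lem:identity} below is a version of it for number fields, in which the cancellation is exact.

Over $\Qbar$ no bound of this kind holds, since $\{\sqrt1,\dots,\sqrt N\}$ has height $\frac12\log N$. The sumset $A+A$ has to be brought into play, and we do this in two steps. The first replaces the degree by a linear dimension, through a rescaling modelled on Forster's lower bound for sign rank \cite{Fo}. The second shows that power savings for both sumsets produce a subset to which Theorem \ref{thm:energy}(b) applies with $r$ a small power of $|A|$. This step rests on a structure result for sets with $|B+B|\leq|B|^{2-\epsilon}$, Lemma \ref{lem:cosets}. A result of the same type in $\mathbb F_2^n$ is due to Cohen and Zakharov \cite{CZ}. Our proof of the lemma uses conditioning on sums, as in the work of Gowers, Green, Manners and Tao \cite{GGMT}, together with the argument behind Chang's lemma \cite{Ch}.

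\section*{Proof}

Let $K$ be a number field. For each place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\Q$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. Then
\[
\sum_v n_v\log|\alpha|_v=0\quad(\alpha\in K^\times),\qquad \sum_{v\mid\infty}n_v=1,\qquad h(\alpha)=\sum_vn_v\log\max\{1,|\alpha|_v\}.
\]
For each $v\mid\infty$ we fix an embedding $\sigma_v\colon K\to\C$ which induces $v$.

Call $A$ \emph{reduced} if its elements are nonzero and have distinct squares. For a reduced set $A$ and a function $\omega\colon A\to[0,\infty)$, put
\[
\cE(\omega):=\sum_{x^2-y^2=x'^2-y'^2}\omega(x)\omega(y)\omega(x')\omega(y').
\]
This is the fourth power of the $L^4$ norm of $\chi\mapsto\sum_x\omega(x)\chi(x^2)$, on the dual of the additive group generated by $A^2$. Hence $\cE$ is convex and $\cE^{1/4}$ is subadditive. It is also increasing in $\omega$, and $\cE(1_A)=E(A^2)$.

\subsection*{The product formula}
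Let $A\subset K$ be reduced. For $v\mid\infty$ and $f,g\colon A\to\C$, define a function $T_v(f,g)$ on $K^\times$ by
\[
T_v(f,g)(t):=\sum_{\substack{x,y\in A\\x^2-y^2=t}}f(x)\overline{g(y)}\,\tau_v(x,y),
\qquad
\tau_v(x,y):=\frac{|x+y|_v-|x-y|_v}{|x+y|_v+|x-y|_v}.
\]
The norm $\|\cdot\|_2$ is always taken with respect to counting measure.

\begin{lemma}\label{lem:identity}
For every $f\colon A\to\C$ we have
$$\sum_{v\mid\infty}n_v\|T_v(f,f)\|_2^2\leq2(1+h(A))\|f\|_2^4.$$
\end{lemma}

\begin{proof}
Let $\|a,b\|_v$ denote $\max\{|a|_v,|b|_v\}$ if $v$ is finite, and $(|a|_v^2+|b|_v^2)^{1/2}$ if $v\mid\infty$. For $(a,b)\neq(0,0)$ put
\[
G_v(a,b):=\log\|a,b\|_v+\log\|a+b,a-b\|_v,\qquad G(a,b):=\sum_vn_vG_v(a,b).
\]
By the product formula, $G$ depends only on the projective point $(a:b)$, and
\begin{equation}\label{eq:sym}
G(a,b)=G(b,a)=G(-a,b)=G(a+b,a-b).
\end{equation}

Let $P=(x,y)$ and $P'=(x',y')$ be pairs in $A\times A$ with $x^2-y^2=x'^2-y'^2=t\neq0$. Write $u=x-y$ and $w=x+y$, and define $u',w'$ in the same way, so that $uw=u'w'=t$. Set
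\[
k_v(P,P'):=G_v(u,w')+G_v(w,u')-G_v(u,u')-G_v(w,w'),\qquad k:=\sum_vn_vk_v .
\]
Since $(w:u')=(w':u)$ and $(w:w')=(u':u)$, we have
\begin{equation}\label{eq:k}
k(P,P')=2G(u,w')-2G(u,u').
\end{equation}
With $F(P):=f(x)\overline{f(y)}$, we will bound the quantity
\[
\Sigma:=\sum_{t\neq0}\ \sum_{P,P'}F(P)\overline{F(P')}\,k(P,P')
\]
from both sides. The inner sum is over the pairs $P,P'$ which represent $t$.

\emph{Upper bound.} Consider a term with $x\neq x'$. Exchanging $y$ and $x'$ gives the pairs $Q=(x,x')$ and $Q'=(y,y')$, which both represent $x^2-x'^2\neq0$. This exchange is an involution on the terms with $x\neq x'$, and it preserves the coefficient $f(x)\overline{f(y)}\,\overline{f(x')}f(y')$. The relation $uw=u'w'$ gives
\[
(w-w':u-u')=(-w:u'),\qquad (w-u':u-w')=(-u':u).
\]
Therefore, by \eqref{eq:sym},
\begin{align*}
G(x-x',y-y')&=G(w-w',u-u')=G(w,u')=G(u,w'),\\
G(x-x',y+y')&=G(w-u',u-w')=G(u,u').
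\end{align*}
Now \eqref{eq:k} shows that $k(Q,Q')=-k(P,P')$, so the terms with $x\neq x'$ sum to zero.

In the remaining terms $P=P'$, because $A$ is reduced. We have $G(1,1)=G(1,0)\geq0$ and $G(x,y)\leq2h(x)+2h(y)+\frac32\log2$. It follows that
\[
k(P,P)=2G(x,y)-2G(1,1)\leq8(1+h(A)),
\]
and so $\Sigma\leq8(1+h(A))\|f\|_2^4$.

\emph{Lower bound.} Fix $t$, and suppose first that $v$ is finite. The function $\psi:=\sum_PF(P)(1_{\{u\}}-1_{\{w\}})$ on $K^\times$ has sum zero, and hence
\begin{align*}
\sum_{P,P'}F(P)\overline{F(P')}k_v(P,P')&=-\sum_{a,b}\psi(a)\overline{\psi(b)}G_v(a,b)\\
&=\int_0^\infty\sum_{a,b}\psi(a)\overline{\psi(b)}\left(1_{\|a,b\|_v\leq\rho}+1_{\|a+b,a-b\|_v\leq\rho}\right)\frac{d\rho}{\rho}.
\end{align*}
The first condition says that $|a|_v,|b|_v\leq\rho$. The second says that $|2a|_v,|2b|_v,|a-b|_v\leq\rho$. Each is an equivalence relation on a subset of $K$. The integrand is therefore a sum of terms $|\sum_{a\in D}\psi(a)|^2$ over equivalence classes $D$, and is nonnegative.

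Now let $v\mid\infty$, and drop the subscript from $|\cdot|_v$. Here $G_v(a,b)=\log(|a|^2+|b|^2)+\frac12\log2$. Write $\tau=\tau_v(P)$ and $\tau'=\tau_v(P')$, both of which lie in $(-1,1)$. Since $|uw|=|u'w'|$,
\begin{align*}
k_v(P,P')&=\log\frac{(|u|^2+|w'|^2)(|w|^2+|u'|^2)}{(|u|^2+|u'|^2)(|w|^2+|w'|^2)}
=2\log\frac{|uu'|+|ww'|}{|uw'|+|u'w|}\\
&=2\log\frac{1+\tau\tau'}{1-\tau\tau'}=4\sum_{j\text{ odd}}\frac{\tau^j\tau'^j}{j}.
\end{align*}
Every $j$ makes a nonnegative contribution to $\Sigma$. Keeping only $j=1$ and summing over $t$, we find that $\Sigma\geq4\sum_{v\mid\infty}n_v\|T_v(f,f)\|_2^2$.
\end{proof}

\subsection*{From one embedding to many}
The weight $\tau_v$ takes both signs. The next lemma says that there is no cancellation when $f$ has the same phases as $\sigma_v$.

\begin{lemma}\label{lem:place}
Let $v\mid\infty$, and suppose that $f(x)$ is a nonnegative real multiple of $\sigma_v(x)$ for every $x\in A$. Then
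$$\cE(|f|)\ll\|f\|_2^4+\|T_v(f,f)\|_2^2.$$
\end{lemma}

\begin{proof}
Identify $A$ with its image under $\sigma_v$, and let $\gamma$ be the angle between $x$ and $y$. We have $\tau_v(x,y)=4|xy|\cos\gamma/(|x+y|+|x-y|)^2$, and the denominator is at most $4(|x|^2+|y|^2)$. Thus
\begin{equation}\label{eq:real}
\operatorname{Re}\big(f(x)\overline{f(y)}\tau_v(x,y)\big)\geq|f(x)f(y)|\,\frac{|xy|\cos^2\gamma}{|x|^2+|y|^2}\geq0.
\end{equation}

Split $A$ into four parts according to the quadrant containing $x^2$. Since $\cE^{1/4}$ is subadditive, it suffices to bound $\cE(\omega)$, where $\omega$ is the restriction of $|f|$ to one part. Call two elements $x,y$ of this part \emph{close} if $\frac12\leq|x/y|^2\leq2$. Within a part we have $\cos^2\gamma\geq\frac12$, so for a close pair the left side of \eqref{eq:real} is at least $\frac15\omega(x)\omega(y)$.

Let $m(t)=\sum_{x^2-y^2=t}\omega(x)\omega(y)$, and let $m^*(t)$ be the same sum restricted to close pairs. Then $m^*(t)\leq5|T_v(f,f)(t)|$ for $t\neq0$, and $m^*(0)\leq\|f\|_2^2$.

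A sum of two complex numbers from one quadrant has modulus at least that of either summand. In a solution of $x^2+y'^2=y^2+x'^2$, a variable of largest modulus is therefore close to one of the two variables on the other side. There are four pairs of variables from opposite sides, and by symmetry
\[
\cE(\omega)\leq4\sum_tm^*(t)m(t)\leq4\|m^*\|_2\,\cE(\omega)^{1/2}.
\]
Hence $\cE(\omega)\leq16\|m^*\|_2^2$, and the lemma follows.
\end{proof}

Different places call for different functions $f$, whereas Lemma \ref{lem:identity} treats one $f$ at a time. Under the hypothesis of Theorem \ref{thm:energy}(b), we can choose all of these functions from a single space of small dimension. To normalise them we use a theorem of Sinkhorn \cite{Si}.

\begin{theorem}[Sinkhorn]\label{thm:sinkhorn}
Consider a rectangular matrix with positive entries, and prescribe positive row sums and positive column sums having the same total. Then the rows and columns can be multiplied by positive numbers so that the resulting matrix has the prescribed sums.
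\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Removing one element from each pair $\pm a$ with $a\neq0$ does not change $A^2$, and removing $0$ changes $E(A^2)^{1/4}$ by at most $1$. We may therefore assume that $A$ is reduced. Write $N=|A|$ and $h=h(A)$.

For (a), pick any $v\mid\infty$ and take $f=\sigma_v/|\sigma_v|$. Since $n_v\geq1/d$, Lemmas \ref{lem:identity} and \ref{lem:place} give the result.

For (b), let $K$ be a number field containing $W$, and write $x=\alpha_x/\beta_x$ with $\alpha_x,\beta_x\in W$. Consider the matrix
\[
f_v(x):=\sigma_v(\alpha_x)\overline{\sigma_v(\beta_x)}\qquad(x\in A,\ v\mid\infty).
\]
Expanding $\alpha_x$ and $\beta_x$ in a basis of $W$ shows that its rank $R$ is at most $r^2$. Moreover, $f_v(x)$ is a positive multiple of $\sigma_v(x)$. Both properties survive multiplication of rows and columns by positive numbers. Applying Theorem \ref{thm:sinkhorn} to the matrix $n_v|f_v(x)|^2$, we rescale so that
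\begin{equation}\label{eq:scaled}
\sum_{v\mid\infty}n_v|f_v(x)|^2=1\ \text{ for all }x,\qquad\|f_v\|_2^2=N\ \text{ for all }v\mid\infty.
\end{equation}

Let $e_1,\dots,e_R$ be an orthonormal basis for the span of the functions $f_v$. The polarisation identity $T_v(e_i,e_j)=\frac14\sum_{\zeta^4=1}\zeta\,T_v(e_i+\zeta e_j,e_i+\zeta e_j)$ and Lemma \ref{lem:identity} give
\[
\sum_{v\mid\infty}n_v\|T_v(e_i,e_j)\|_2^2\leq32(1+h).
\]
Expanding $f_v$ in this basis and using Cauchy--Schwarz, we get $\|T_v(f_v,f_v)\|_2^2\leq N^2\sum_{i,j}\|T_v(e_i,e_j)\|_2^2$. Put $\omega:=\sum_{v\mid\infty}n_v|f_v|$. By convexity and Lemma \ref{lem:place},
\begin{equation}\label{eq:omega}
\cE(\omega)\leq\sum_{v\mid\infty}n_v\cE(|f_v|)\ll R^2(1+h)N^2.
\end{equation}

The set $A_0$ of those $x$ with $\sum_i|e_i(x)|^2\leq2R/N$ has at least $N/2$ elements. For $x\in A_0$ we have $|f_v(x)|\leq\sqrt{2R}$ for every $v$, and so \eqref{eq:scaled} gives $\omega(x)\geq1/\sqrt{2R}$. Thus \eqref{eq:omega} implies
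\[
E(A_0^2)\ll R^4(1+h)N^2\leq r^8(1+h)N^2.
\]
Repeating the argument with $A\setminus A_0$, and so on, we partition $A$ into sets $A_0,A_1,\dots$ with $E(A_i^2)\ll r^8(1+h)(2^{-i}N)^2$. Summing the fourth roots of these bounds completes the proof.
\end{proof}

\subsection*{Sets with a power saving}
We next show that any power saving in a sumset can be detected within the cosets of one subspace of small dimension. For a set $B$ and a subspace $V$, the \emph{$V$-classes} of $B$ are its nonempty intersections with the cosets of $V$.

\begin{lemma}\label{lem:cosets}
For every $\delta>0$ there is $c>0$ such that the following holds for all sufficiently large $N$ and all $M>0$. Let $B$ be a set of $N$ elements of a $\Q$-vector space, with $|B+B|\leq N^2/M$. Then there is a subspace $V$ with $\dim V\leq N^\delta$ such that every $B'\subset B$ with $|B'|\geq N/100$ has a $V$-class $L$ satisfying
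$$E(L)\geq cM|L|^2.$$
\end{lemma}

\begin{proof}
Write $\HH$ for Shannon entropy, with natural logarithms. Let $X,Y,X_1,Y_1,X_2,Y_2,\dots$ be independent and uniform on $B$. Put $S=X+Y$ and $S_i=X_i+Y_i$, and define
\[
H_j:=\HH(X_1+\dots+X_j),\qquad\Delta_j:=\HH(X_1+\dots+X_j\mid S_1,\dots,S_j),
\]
with $\Delta_0=0$. Conditioning only on $S_1+\dots+S_j$ shows that $\Delta_j\leq2H_j-H_{2j}$. By telescoping, the sum of $\Delta_j/j$ over all powers of two $j$ is at most $2H_1=2\log N$. So some $j\leq N^{\delta/2}$ has $\Delta_j/j\leq3/\delta$, and some $0\leq s<j$ has $\Delta_{s+1}-\Delta_s\leq3/\delta$. Condition $X_1+\dots+X_s$ on suitable values of $S_1,\dots,S_s$. This gives a random variable $Z$, independent of $(X,Y)$ and taking at most $N^s$ values, such that
\begin{equation}\label{eq:Z}
\HH(Z+X\mid S)-\HH(Z)\leq3/\delta.
\end{equation}
Let $p$ be the distribution of $Z$, and define
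\[
\beta(w):=\sum_z\sqrt{p(z)p(z+w)}\leq1,\qquad\theta:=\tfrac13\exp(-3\cdot10^4/\delta).
\]
We take $V$ to be the span of all $w$ with $\beta(w)\geq\theta$.

To bound its dimension, consider the dual of the group generated by the support of $p$, with Haar probability measure. The function $\Phi(\chi)=|\sum_z\sqrt{p(z)}\chi(z)|^2$ is a probability density on it, with $\Phi\leq N^s$, and $\beta(w)=\int\Phi(\chi)\operatorname{Re}\chi(w)\,d\chi$. Suppose that $w_1,\dots,w_n$ are linearly independent and have $\beta(w_i)\geq\theta$. Under Haar measure the $\chi(w_i)$ are independent and uniform on the circle, so Jensen's inequality gives
\[
e^{n\theta^2}\leq\int\Phi(\chi)\exp\Big(\theta\sum_i\operatorname{Re}\chi(w_i)\Big)d\chi\leq N^se^{n\theta^2/2}.
\]
Hence $\dim V\leq2\theta^{-2}N^{\delta/2}\log N\leq N^\delta$.

We will also use a standard inequality. Let $U$ be finitely supported and independent of $Z$, let $U'$ be an independent copy of $U$, and let $q$ be the distribution of $Z+U$. By Cauchy--Schwarz and Jensen,
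\begin{equation}\label{eq:cutoff}
\begin{split}
\EE\,\beta(U-U')&=\sum_z\Big(\EE\sqrt{p(z-U)}\Big)^2\geq\Big(\sum_z\sqrt{q(z)}\;\EE\sqrt{p(z-U)}\Big)^2\\
&=\Big(\EE\sqrt{q(Z+U)/p(Z)}\Big)^2\geq e^{\HH(Z)-\HH(Z+U)}.
\end{split}
\end{equation}

Now let $B'$ be given. The event that $X,Y\in B'$ has probability at least $10^{-4}$. Revealing whether it occurs cannot increase the left side of \eqref{eq:Z}, and on its complement the conditional entropy of $Z+X$ is still at least $\HH(Z)$. From now on we condition on this event. Then $X$ and $Y$ are independent and uniform on $B'$, and \eqref{eq:Z} holds with $3\cdot10^4/\delta$ on the right.

Let $(X',Y')$ be a conditionally independent copy of $(X,Y)$ given $S$. Applying \eqref{eq:cutoff} for each value of $S$, and then Jensen's inequality, we get $\EE\,\beta(X-X')\geq3\theta$. Therefore $X-X'\in V$ with probability at least $2\theta$.

Let $m(t)$ be the number of pairs in $B'\times B'$ with sum $t$. As $|B+B|\leq N^2/M$, the probability that $m(S)<10^{-4}\theta M$ is at most $\theta$. A given solution of $x+y=x'+y'=t$ occurs with probability $1/(|B'|^2m(t))$. It follows that $B'$ contains at least $cM|B'|^2$ solutions with $x-x'\in V$, where $c=10^{-4}\theta^2$.

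In such a solution, $x$ and $x'$ lie in one $V$-class $L$ of $B'$, while $y$ and $y'$ lie in one $V$-class $L'$. By Cauchy--Schwarz, each choice of $L$ and $L'$ accounts for at most $E(L)^{1/2}E(L')^{1/2}$ solutions. Thus $\sum_LE(L)^{1/2}\geq(cM)^{1/2}\sum_L|L|$, and some class is as required.
\end{proof}

\subsection*{Rows and columns}
The remaining idea is that small sumsets force square roots to be rational functions of their squares. If $y$ is a root of a polynomial and $-y$ is not, then $y$ can be recovered from $y^2$, and this situation arises for almost every translate of a given root.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails for some $\epsilon>0$ and arbitrarily large sets $A$, and let $h=h(A)$. Pass to a reduced subset containing at least a third of the elements, and halve $\epsilon$. With $N=|A|$ and $M=N^\epsilon$, we then have $h(A)\leq h$ and
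\[
|A+A|\leq\frac{N^2}{M},\qquad|A^2+A^2|\leq\frac{N^2}{(1+h)M}.
\]
Implied constants may now depend on $\epsilon$. Put $J=\lceil2/\epsilon\rceil$, $k=2\cdot5^J$ and $\delta=\epsilon/(100k)$. Lemma \ref{lem:cosets} provides a constant $c$, and subspaces $V_1$ and $V_2$ of $\Qbar$ for the sets $A$ and $A^2$ respectively. We partition $A$ in two ways: $x$ and $y$ lie in the same \emph{row} if $x-y\in V_1$, and in the same \emph{column} if $x^2-y^2\in V_2$.

\emph{Pruning.} Call a row \emph{short} if it has fewer than $cM$ elements. Since $E(L)\leq|L|^3$, Lemma \ref{lem:cosets} shows that the short rows cover fewer than $N/100$ elements. Call a column \emph{weak} if it has a subset $C'$, containing at least an eighth of its elements, with
\begin{equation}\label{eq:weak}
E(C'^2)<c(1+h)M|C'|^2.
\end{equation}
Choose one such subset from each weak column. By Lemma \ref{lem:cosets} their union has fewer than $N/100$ elements, so the weak columns cover fewer than $8N/100$ elements.

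Delete all short rows and all weak columns. After that, whenever a row or column retains less than a quarter of its original elements, delete the rest of it. This second stage removes at most $N/4$ elements on account of rows, and at most $N/4$ on account of columns, so a nonempty set survives. From now on, rows and columns mean those of the surviving set. Every row has at least $cM/4$ elements, and no subset $C'$ containing at least half of a column satisfies \eqref{eq:weak}.

\emph{Localising.} Fix a surviving element $x_0$, and let $\Omega_0$ be its column. Let $\Omega_{i+1}$ be the union of all columns which meet a row that meets $\Omega_i$. These sets increase, and have size at most $N$, so $|\Omega_{j+1}|\leq M^{1/2}|\Omega_j|$ for some $j\leq J$. Every row which meets $\Omega_j$ is contained in $\Omega_{j+1}$. Hence
\begin{equation}\label{eq:rows}
\text{the number of rows meeting }\Omega_j\text{ is }O(M^{-1/2}|\Omega_j|).
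\end{equation}

Let $W=\Q+\Q x_0+V_1+V_2$. For a subspace $U$ containing $1$, write $U^{(n)}$ for the span of all products of $n$ elements of $U$. We claim that each element of $\Omega_i$ is a root of a monic polynomial of degree at most $k_i:=2\cdot5^i$ with coefficients in $W^{(k_i)}$.

For $i=0$ we can use $X^2-x_0^2-q$ with $q\in V_2$. Given $z\in\Omega_{i+1}$, there are $x\in\Omega_i$, $w\in V_1$ and $q\in V_2$ such that $z^2=y^2+q$, where $y=x+w$. Let $F$ be the polynomial for $x$, and separate even and odd powers:
\begin{equation}\label{eq:evenodd}
F(X-w)=F_0(X^2)+XF_1(X^2).
\end{equation}
This polynomial vanishes at $y$ and has coefficients in $W^{(2k_i)}$. So $F_0(X)^2-XF_1(X)^2$ vanishes at $y^2$. It is monic up to sign, has the same degree as $F$, and has coefficients in $W^{(4k_i)}$. Substituting $X^2-q$ for $X$ gives the required polynomial for $z$, and proves the claim.

\emph{Extracting square roots.} Call $y\in\Omega_j$ \emph{good} if
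\begin{equation}\label{eq:good}
y=-\frac{F_0(y^2)}{F_1(y^2)},\qquad F_1(y^2)\neq0,
\end{equation}
for some polynomials $F_0,F_1$ of degree at most $k$ with coefficients in $W^{(2k)}$.

Take a row which meets $\Omega_j$, fix $x$ in the intersection, and let $F$ be the polynomial for $x$. For any $y=x+w$ in the intersection, \eqref{eq:evenodd} gives $F_0(y^2)+yF_1(y^2)=0$. So $y$ is good unless $F_0(y^2)=F_1(y^2)=0$. In that case \eqref{eq:evenodd} also vanishes at $-y$, which says that $F(x-2y)=0$. Thus each row contains at most $k$ elements of $\Omega_j$ which are not good.

By \eqref{eq:rows}, at least half of $\Omega_j$ is good when $N$ is large. Since $\Omega_j$ is a union of columns, it contains a column $C$ whose set $C'$ of good elements has $|C'|\geq|C|/2$.

Fix $b\in C$ and put $U=W+\Q b^2$. Then $y^2\in U$ for all $y\in C$. By \eqref{eq:good}, every element of $C'$ is a quotient of two elements of $U^{(3k)}$, a space of dimension at most $(2N^\delta+3)^{3k}$. Theorem \ref{thm:energy}(b) now gives
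\[
E(C'^2)\ll N^{24k\delta}(1+h)|C'|^2\leq M^{1/4}(1+h)|C'|^2.
\]
For large $N$ this means that $C'$ satisfies \eqref{eq:weak}, which is a contradiction.
\end{proof}

\section*{Variants}

The rows served only to distinguish $y$ from $-y$. Any polynomial which does this can take the place of the identity, and so the same conclusion holds, for example, for sums of cubes and sums of squares.

\begin{theorem}
Let $g\in\Qbar[X]$ satisfy $g(-X)\neq g(X)$, and let $\epsilon>0$. Then every sufficiently large finite set $A\subset\Qbar$ satisfies
$$\max\{|g(A)+g(A)|,\ (1+h(A))\,|A^2+A^2|\}\geq|A|^{2-\epsilon}.$$
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{thm:main}, with constants depending also on $g$. Rescale $g$ to be monic. At the cost of a factor $\deg g$ in $|A|$, assume that $g$ is injective on $A$. Obtain $V_1$ by applying Lemma \ref{lem:cosets} to $g(A)$, define rows by the condition $g(y)-g(x)\in V_1$, and add the coefficients of $g$ to $W$.

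For a monic polynomial $F=\prod_i(X-\alpha_i)$, put $F^g=\prod_i(X-g(\alpha_i))$. Its coefficients are integer polynomials in the coefficients of $F$ and $g$, of degree bounded in terms of $\deg F$ and $\deg g$. If $F(x)=0$ and $g(y)=g(x)+w$, then the monic polynomial $F^g(g(X)-w)$ vanishes at $y$. We use it in place of $F(X-w)$ in \eqref{eq:evenodd}. This changes the constants $k_i$ and $k$, but they still depend only on $\epsilon$ and $g$, so $\delta$ can be chosen afterwards.

If this polynomial vanishes at $-y$ as well, then $g(x)+g(-y)-g(y)$ is a root of $F^g$. Since $g(-X)-g(X)$ is not constant, this happens for only $O(1)$ elements $y$ of each row. The rest of the argument is unchanged.
\end{proof}

Two problems remain. The first is to remove the height from Theorem \ref{thm:main}. It enters at a single point, the diagonal terms $k(P,P)$ in Lemma \ref{lem:identity}, and we do not know how to avoid it even for sets of extremely large integers.

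The second is to replace the squares by the values of a polynomial of higher degree. The cancellation in Lemma \ref{lem:identity} comes from the two rulings of the quadric $x^2-y^2=x'^2-y'^2$, and a substitute would be needed for cubes.

\end{document}
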